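\documentclass[a4paper]{amsart}

\usepackage{amssymb,mathtools,esint}
\usepackage[T1]{fontenc}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\Sphere}{\mathbb S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\area}{area}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
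\numberwithin{equation}{section}

\title[Linear filling inequalities and density of bounded maps]{Linear filling inequalities and density of bounded maps in Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(N\) be a complete Riemannian manifold and let \(2\le p\le m\) be an integer. Bousquet, Ponce and Van Schaftingen showed that bounded maps are dense in \(W^{1,p}(Q^m;N)\) exactly when \(N\) has an analytical trimming property. We derive this property from a \emph{linear} isoperimetric inequality for small \((p-1)\)-spheres. Its constant may blow up at infinity, provided that the reciprocal is not integrable along any divergent curve. The condition is also necessary for manifolds with warped ends, where we solve the density problem completely. It gives density for \(p\ge3\) under a sharp upper bound on the curvature, and shows that for the group \(\SL(n,\R)\) with the Euclidean metric the answer follows Bott periodicity. For \(p=2\) we also settle the problem for all orientable surfaces. The proofs rest on a covering theorem for Sobolev maps in the critical dimension.
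\end{abstract}

\maketitle

\section{Introduction}

A real Sobolev function can be cut off at a high level at almost no cost. A Sobolev map into a noncompact manifold may instead wrap around a thin end on its way to infinity, and then it cannot be cut off. Our aim is to recognize from the geometry of the target which situation occurs.

Let \(N\) be a complete connected Riemannian manifold, isometrically embedded as a closed subset of \(\R^\nu\), and let \(Q^m=(-1,1)^m\). We write \(W^{1,p}(Q^m;N)\) for the set of maps in \(W^{1,p}(Q^m;\R^\nu)\) with almost all their values in \(N\). For compact \(N\), the density of smooth maps in this space is a matter of homotopy theory \cite{SU,Bethuel,HangLin}. Bousquet, Ponce and Van Schaftingen \cite{BPVS} showed that for noncompact \(N\) the only further issue is the density of \emph{bounded} maps. The latter always holds when \(p=1\), when \(p>m\) and when \(p\) is not an integer. For an integer \(2\le p\le m\), it holds if and only if \(N\) has the \emph{trimming property of dimension \(p\)} \cite[Theorem~2]{BPVS}. This means that there is \(C>0\) such that, whenever \(f\in C^\infty(\partial Q^p;N)\) has an extension \(u\in W^{1,p}(Q^p;N)\), it also has a smooth extension \(v\) with \(\norm{Dv}_{L^p}\le C\norm{Du}_{L^p}\). Without this property, even weak approximation by bounded maps fails \cite{BPVS2}.

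The trimming property involves all Sobolev extensions of \(f\), and is as hard to test as the density on \(Q^p\) itself. It is known to hold when \(N\) has uniform Lipschitz geometry, that is, uniformly bi-Lipschitz charts of a fixed size, and to fail for \(p=\dim N\) on certain horns \cite[Propositions~6.3 and~4.1]{BPVS}. Haj\l asz and Schikorra \cite{HS} obtained related results for Lipschitz connected metric spaces, and related counterexamples. To our knowledge, no criterion was available for targets whose geometry degenerates at infinity.

From now on, \(p\ge2\) is an integer. Given a map \(f\in W^{1,p}(\partial Q^p;N)\), which we call a \emph{sphere}, we write \(\norm{Df}=\norm{Df}_{L^p(\partial Q^p)}\) and
\[
 \Fill(f)=\inf\Bigl\{\int_{Q^p}\abs{Dv}^p : v\in(W^{1,p}\cap L^\infty)(Q^p;N),\ v=f\text{ on }\partial Q^p\Bigr\}\in[0,+\infty].
\]
A locally Lipschitz curve defined on \([0,\infty)\) is \emph{divergent} if it eventually leaves every compact set. Integrals along curves are taken with respect to arclength.

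\begin{definition}\label{defFilling}
A function \(w:N\to(0,1]\) is an \emph{admissible weight} if \(\log w\) is Lipschitz for the geodesic distance and \(\int_\gamma w=+\infty\) for every divergent curve \(\gamma\). The manifold \(N\) satisfies a \emph{linear filling inequality of dimension \(p\)} if there is an admissible weight \(w\) such that
\begin{equation}\label{eqFilling}
 \Fill(f)\le\frac{\norm{Df}^{p-1}}{w(y)}
\end{equation}
for every sphere \(f\) and every \(y\in f(\partial Q^p)\) with \(\norm{Df}^{p-1}\le w(y)\).
\end{definition}

\begin{theorem}\label{thmMain}
If \(N\) satisfies a linear filling inequality of dimension \(p\), then \(N\) has the trimming property of dimension \(p\). Hence, bounded maps are dense in \(W^{1,p}(Q^m;N)\) for every \(m\).
\end{theorem}

Uniform Lipschitz geometry gives the Euclidean estimate \(\Fill(f)\le C\norm{Df}^p\) for small spheres. Inequality \eqref{eqFilling} bounds an energy of dimension \(p\) by a quantity of dimension \(p-1\) only, and its constant may grow like \(R\log R\) at distance \(R\) from a base point. The exponent has a simple meaning: carrying a sphere of size \(\varepsilon\) over a distance \(L\) costs \(L\varepsilon^{p-1}\). Thus \eqref{eqFilling} allows a sphere to travel a long way before it is filled.

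The criterion is exact for the standard models of degenerate ends. We say that \(N\) has \emph{warped ends} if the complement of a compact subset of \(N\) can be identified with a product \(U\times F\), on which the metric is uniformly equivalent to \(g_M+h^2g_F\). Here \(F\) is a closed connected manifold, \(M\) is a complete manifold with uniform Lipschitz geometry, \(U\) is a union of components of \(M\setminus K_0\) for some compact set \(K_0\), and \(h:M\to(0,\infty)\) is a smooth function with \(\abs{\nabla\log h}\) bounded.

\begin{theorem}\label{thmWarped}
If \(N\) has warped ends, then the following are equivalent:
\begin{enumerate}
\item[\((i)\)] \(N\) has the trimming property of dimension \(p\);
\item[\((ii)\)] \(N\) satisfies a linear filling inequality of dimension \(p\);
\item[\((iii)\)] \(\pi_{p-1}(F)\) is trivial, or \(\int_\gamma h^{p-1}=+\infty\) for every curve \(\gamma\) in \(U\) that diverges in \(M\).
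\end{enumerate}
\end{theorem}

For example, a noncompact hyperbolic manifold of finite volume has the trimming property of every dimension except \(2\). Taking \(M=\R\), we obtain the complete picture for horns.

\begin{corollary}\label{corHorn}
Let \(n\ge2\) and \(\beta>0\). Assume that, outside a compact set, the metric of \(N\) is uniformly equivalent to \(\mathrm dt^2+t^{-2\beta}g_{\Sphere^{n-1}}\) on \((1,\infty)\times\Sphere^{n-1}\). For \(2\le p\le m\), bounded maps fail to be dense in \(W^{1,p}(Q^m;N)\) if and only if \(\beta(p-1)>1\) and \(\pi_{p-1}(\Sphere^{n-1})\) is nontrivial.
\end{corollary}

The threshold in the algebraic example of \cite[Section~4]{BPVS} is therefore sharp. Moreover, the obstruction persists for \(p>\dim N\), and it is not monotone in \(p\). For \(n=7\) and \(\beta=1\), the trimming property holds in dimension \(11\) and fails in dimensions \(10\) and \(12\), by the tables in \cite{Toda}.

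Our next result assumes no structure at infinity and no lower bound on the curvature.

\begin{theorem}\label{thmCurvature}
Assume that, for some \(a\in N\) and \(C>0\), the sectional curvatures at every point \(y\) are at most \(C(1+\dist(y,a))^{2/(p-1)}\). If \(p=2\), assume also that the injectivity radius at \(y\) is at least \(C^{-1}(1+\dist(y,a))^{-1}\). Then \(N\) satisfies a linear filling inequality of dimension \(p\).
\end{theorem}

In particular, if the curvature is bounded from above, then bounded maps are dense for every exponent other than \(2\). Corollary~\ref{corHorn} with \(n=p\) shows that the exponent \(2/(p-1)\) cannot be increased.

Theorem~\ref{thmMain} also applies when the geometry degenerates at several rates at once. Consider the matrix fields with determinant one whose entries belong to \(W^{1,p}\). The target is then \(\SL(n,\R)\) with the metric induced by \(\R^{n\times n}\), which, unlike the invariant metrics, is not uniform.

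\begin{theorem}\label{thmSL}
Let \(n\ge2\), and let \(k\) be the largest integer smaller than \(n(p-1)/p\).
\begin{enumerate}
\item[\((i)\)] If \(\pi_{p-1}(\SO(k))\to\pi_{p-1}(\SO(n-1))\) is the zero map, then \(\SL(n,\R)\) satisfies a linear filling inequality of dimension \(p\).
\item[\((ii)\)] If \(\pi_{p-1}(\SO(k))\to\pi_{p-1}(\SO(n))\) is not the zero map, then \(\SL(n,\R)\) does not have the trimming property of dimension \(p\).
\end{enumerate}
\end{theorem}

\begin{corollary}\label{corSL}
Let \(2\le p\le m\). The density of bounded maps in \(W^{1,p}(Q^m;\SL(n,\R))\)
\begin{enumerate}
\item[\((a)\)] always holds when \(n\le3\);
\item[\((b)\)] holds for \(p=2\) if and only if \(n\le4\);
\item[\((c)\)] holds for \(p\ge3\) and \(n\ge p+2\) if and only if \(p\equiv3,5,6\) or \(7\pmod 8\).
\end{enumerate}
\end{corollary}

Finally, for the Dirichlet energy on surfaces we can treat all complete metrics.

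\begin{theorem}\label{thmSurface}
A complete orientable surface fails to have the trimming property of dimension \(2\) if and only if it contains an unbounded domain with compact boundary, genus zero and finite area.
\end{theorem}

Each of these statements also decides the density of smooth maps. For \(p=m\) the latter is equivalent to the trimming property, and for \(p<m\) one has to add that \(\pi_p(N)\) is trivial \cite[Corollary~1.2]{BPVS}. We do not obtain a purely geometric characterization for every target. The linear filling inequality is not necessary in general (Remark~\ref{remNecessary}), and the condition of Proposition~\ref{propTrimming}, which is necessary and sufficient, still refers to Sobolev extensions.

The proof of Theorem~\ref{thmMain} relies on a covering theorem, Theorem~\ref{thmCovering} below. A map \(u\in W^{1,p}(Q^p;N)\) is bounded outside a family of boxes whose boundaries are sent to spheres of sizes \(\varepsilon_i\), and it is easy to make \(\sum\varepsilon_i^p\) small. We show that the much larger sum \(\sum\varepsilon_i^{p-1}/w\) can be made small as well. For \(p=2\), this is suggested by the coarea formula, in the spirit of Karp's version of the Stokes theorem \cite{Karp}. For \(p\ge3\), the level sets of the distance to a point are of no use, since they are not spheres and their \(p\)-energy is not controlled. Our statement is closer to the boxing inequality of Gustin \cite{Gustin}. We prove it using the duality between Hausdorff contents and measures \cite{Adams}, and the inequality of Hedberg and Wolff \cite{HW}. The main new ingredient is a subdivision of the domain that avoids, at every scale, the small sets where the energy concentrates. It prevents the same energy from being counted at infinitely many scales.

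The paper is organized as follows. Section~\ref{secSpheres} contains elementary estimates on fillings. In Section~\ref{secTools} we construct the subdivision and prove two inequalities on it. The covering theorem and Theorem~\ref{thmMain} are proved in Section~\ref{secTrimming}. Section~\ref{secLack} provides a topological obstruction at infinity. The remaining theorems are proved in Section~\ref{secProofs}.

\section{Spheres in a complete manifold}\label{secSpheres}

We denote by \(\dist\) the geodesic distance on \(N\), and we set \(Q^p_r=rQ^p\). We use the following facts from \cite[Theorem~2 and Proposition~3.2]{BPVS}: the trimming property of dimension \(p\) is equivalent to the density of bounded maps in \(W^{1,p}(Q^p;N)\), and in that case \(C^\infty(\overline{Q^p};N)\) is dense too.

The \(p\)-energy on \(\R^p\) is invariant under dilations. By the Morrey--Sobolev inequality, applied to the functions \(\dist(f,y)\), every sphere \(f\) is continuous and satisfies
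\begin{equation}\label{eqMorrey}
 \diam f(\partial Q^p)\le C\norm{Df},
\end{equation}
where \(C\) depends only on \(p\). A null-homotopic sphere has \(\Fill(f)<\infty\), as one sees by smoothing.

\begin{lemma}\label{lemHomotopy}
Let \(I=[0,L]\) or \(I=[0,\infty)\), and let \(H:I\times\partial Q^p\to N\) be continuous and locally in \(W^{1,p}\). Write \(H_\lambda=H(\lambda,\cdot)\), and assume that \(\abs{\partial_\lambda H}\le V(\lambda)\) and \(\norm{DH_\lambda}\le\eta(\lambda)\) for some positive continuous functions \(V\) and \(\eta\).
\begin{enumerate}
\item[\((i)\)] If \(I=[0,L]\), then \(\Fill(H_0)\le\Fill(H_L)+C\int_0^LV\eta^{p-1}\).
\item[\((ii)\)] If \(I=[0,\infty)\), \(\int_IV=\infty\) and \(\int_IV\eta^{p-1}<\infty\), then there is a decreasing homeomorphism \(\lambda:(0,1]\to I\) such that the map \(x\mapsto H(\lambda(\abs x_\infty),x/\abs x_\infty)\) belongs to \(W^{1,p}(Q^p;N)\).
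\end{enumerate}
\end{lemma}

\begin{proof}
Let \(s(\lambda)=\int_0^\lambda V/\eta\), and set \(u(e^{-s(\lambda)}x)=H(\lambda,x)\) for \(x\in\partial Q^p\). The energy of \(u\) is at most \(C\int\eta^p\dif s=C\int V\eta^{p-1}\dif\lambda\). In case \((i)\), we complete \(u\) with a rescaled filling of \(H_L\). In case \((ii)\), H\"older's inequality gives \(\int_I V/\eta=\infty\). Hence \(u\) is defined on \(Q^p\setminus\{0\}\), its derivative is in \(L^p\), and the origin is removable.
\end{proof}

We call \(\int V\eta^{p-1}\) the \emph{cost} of the homotopy \(H\).

\begin{lemma}\label{lemLocal}
For every compact set \(K\subset N\) there is \(\varepsilon_K>0\) with the following property. Every sphere \(f\) that meets \(K\) and satisfies \(\norm{Df}\le\varepsilon_K\) has an extension with energy at most \(C\norm{Df}^p\) and with values at distance at most \(1\) from \(K\).
\end{lemma}

\begin{proof}
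By \eqref{eqMorrey}, the sphere lies in a small ball centered at a point of \(K\), on which normal coordinates are \(2\)-bi-Lipschitz. Contract it linearly in these coordinates, and apply the construction of Lemma~\ref{lemHomotopy} with \(V=\eta=C\norm{Df}\).
\end{proof}

Since \(w\) may be multiplied by a small constant, it is therefore enough to verify \eqref{eqFilling} up to a constant factor, and for \(y\) outside a compact set.

\section{Main tools}\label{secTools}

In this section the constants \(C\) depend only on \(p\).

\subsection{An adapted subdivision}\label{secSubdivision}

A \emph{box of size \(r\)} is a product \(B\subset\R^p\) of compact intervals with lengths in \([r,2r]\). The size is regarded as part of the data, and is denoted by \(r_B\). Fix a box \(B_0\) and a Borel function \(\varrho\) that is bounded from below by a positive constant and summable on \(B_0\) and on \(\partial B_0\). We set
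\[
 \mu(E)=\int_E\varrho\quad\text{and}\quad e(B)=r_B\int_{\partial B}\varrho,
\]
where integrals on faces are taken with respect to \(\mathcal H^{p-1}\).

We say that a set \(E\) is \emph{thin in \(B\)} if it is a countable union of boxes whose diameters add up to at most \(r_B/50\). The part of the mass of \(B\) that cannot be hidden in a thin set is
\[
 b(B)=\inf\{\mu(B\setminus E):E\text{ is thin in }B\}.
\]
Since \(\varrho\) is bounded from below, \(b(B)>0\).

\begin{lemma}\label{lemCut}
Every box \(B\subset B_0\) can be cut by coordinate hyperplanes into at most \(13^p\) boxes of size \(r_B/10\), in such a way that the union \(\Sigma(B)\) of the cuts satisfies
\[
 r_B\int_{\Sigma(B)}\varrho\le Cb(B).
\]
The hyperplanes can be taken in any prescribed set of full measure.
\end{lemma}

\begin{proof}
Let \(r=r_B\). Each side of \(B\) can be divided into between \(7\) and \(13\) equal parts with length in \([0.14\,r,0.16\,r]\). If each point of division is moved by at most \(r/50\), the lengths remain in \([r/10,r/5]\). Each cut can thus be placed freely in an interval of length \(r/25\). Take a thin set \(E\) with \(\mu(B\setminus E)\le2b(B)\). The positions for which the cut misses \(E\) form a set of measure at least \(r/50\), and we conclude by Fubini's theorem.
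\end{proof}

Applying Lemma~\ref{lemCut} repeatedly, we obtain a tree \(\cT\) of boxes with root \(B_0\). We denote by \(\cC^k(A)\) the set of descendants of \(A\) that lie \(k\) generations below \(A\), and by \(B^{(k)}\) the \(k\)th ancestor of \(B\). The boundary of \(B\) is contained in the union of \(\partial B_0\) and of the sets \(\Sigma(B^{(k)})\). Hence \(e(B)\le e_0(B)+\sum_{k\ge1}e_k(B)\), where
\[
 e_0(B)=r_B\int_{\partial B\cap\partial B_0}\varrho
 \quad\text{and}\quad
 e_k(B)=r_B\int_{\partial B\cap\Sigma(B^{(k)})}\varrho.
\]
Almost every point of a cut lies on the boundaries of two boxes of each later generation. Therefore,
\begin{equation}\label{eqOldCuts}
 \sum_{B\in\cT}e_0(B)\le2e(B_0)
 \quad\text{and}\quad
 \sum_{B\in\cC^k(A)}e_k(B)\le C\,10^{-k}\,b(A).
\end{equation}
In particular, for every \(B\in\cT\),
\begin{equation}\label{eqEachBox}
 e(B)\le C\bigl(\mu(B_0)+e(B_0)\bigr).
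\end{equation}

\subsection{A packing estimate}

Let \(q=p/(p-1)\in(1,2]\) and \(\theta=2^{1/p}\). We consider families \((z_B)_{B\in\cT}\) of nonnegative numbers, with finitely many nonzero terms, such that
\begin{equation}\label{eqFlow}
 \sum_{B\in\cC^1(A)}z_B\le\theta z_A\quad\text{for every }A\in\cT.
\end{equation}
The sum of \(e(B)\) over the whole tree is infinite. The next proposition shows that such a family cannot take advantage of this.

\begin{proposition}\label{propPacking}
If \((z_B)\) satisfies \eqref{eqFlow} and \(z_B^q\le e(B)\) for every \(B\in\cT\), then
\[
 \sum_{B\in\cT}z_B^q\le C\bigl(\mu(B_0)+e(B_0)\bigr).
\]
\end{proposition}

\begin{proof}
Denote the left-hand side by \(X\). All sums below range over boxes with \(z_B>0\). We have
\[
 z_B^q\le e_0(B)+\sum_{k\ge1}\min\{z_B^q,e_k(B)\}\le e_0(B)+\sum_{k\ge1}\bigl(z_B^q\,e_k(B)\bigr)^{1/2}.
\]
By \eqref{eqFlow}, \(\sum_{B\in\cC^k(A)}z_B^q\le(\theta^kz_A)^q\le2^kz_A^q\). Grouping the boxes according to their \(k\)th ancestor, we deduce from the Cauchy--Schwarz inequality and \eqref{eqOldCuts} that
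\begin{equation}\label{eqPackingOne}
 X\le2e(B_0)+C\sum_A\bigl(z_A^q\,b(A)\bigr)^{1/2}.
\end{equation}

We now use the family \((z_B)\) to produce thin sets. Given \(\kappa\ge1\), let \(E_A\) be the union of the boxes \(B\in\cC^k(A)\), \(k\ge1\), such that \(z_B>\kappa4^{-k}z_A\). There are at most \((4\theta)^k/\kappa\) such boxes in \(\cC^k(A)\), each with diameter at most \(2\sqrt p\,10^{-k}r_A\). Since \(4\theta<10\), we can fix \(\kappa\), depending only on \(p\), so that \(E_A\) is thin in \(A\). Then \(b(A)\le\mu(A\setminus E_A)\). Define
\[
 z_B^*=\max_{k\ge0}2^{-k}z_{B^{(k)}}
 \quad\text{and}\quad
 \lambda_B=(z_B/z_B^*)^{q-1}.
\]

Take a point \(x\) that lies on no cut, and consider the boxes \(B\) with \(x\in B\setminus E_B\). They form a chain. If \(A\) is the largest one and \(B\in\cC^k(A)\) is any of them, then \(z_B\le\kappa4^{-k}z_A\) and \(z_B^*\ge2^{-k}z_A\). Thus \(\lambda_B\le(\kappa2^{-k})^{q-1}\), and the sum of \(\lambda_B\) over the chain is at most \(C\). Integrating with respect to \(\mu\), we get
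\begin{equation}\label{eqPackingTwo}
 \sum_B\lambda_B\,b(B)\le C\mu(B_0).
\end{equation}
On the other hand, since \(\theta<2^{q-1}\),
\begin{equation}\label{eqPackingThree}
 \sum_B\frac{z_B^q}{\lambda_B}=\sum_Bz_B(z_B^*)^{q-1}
 \le\sum_A\sum_{k\ge0}(2^{-k}z_A)^{q-1}\sum_{B\in\cC^k(A)}z_B\le CX.
\end{equation}
By \eqref{eqPackingOne}--\eqref{eqPackingThree} and the Cauchy--Schwarz inequality, \(X\le2e(B_0)+C(\mu(B_0)X)^{1/2}\). Since \(X\) is finite, the conclusion follows.
\end{proof}

\subsection{A potential estimate}

We need a form of the Hedberg--Wolff inequality \cite{HW}, whose short proof we include.

\begin{lemma}\label{lemWolff}
If \((z_B)\) satisfies \eqref{eqFlow}, then for every nonnegative \(g\in L^p(B_0)\),
\[
 \sum_{B\in\cT}z_B\,r_B^{1-p}\int_Bg\le C\norm g_{L^p(B_0)}\Bigl(\sum_{B\in\cT}z_B^q\Bigr)^{1/q}.
\]
\end{lemma}

\begin{proof}
Let \(x_B=z_Br_B^{1-p}\) and \(G_A=\sum_{B\subset A}x_B\chi_B\). The left-hand side equals \(\int gG_{B_0}\), so we have to estimate \(G_{B_0}\) in \(L^q\). By \eqref{eqFlow},
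\[
 \fint_AG_A\le Cr_A^{-p}\sum_{k\ge0}\theta^kz_A\,10^{-k}r_A\le Cx_A.
\]
The inequality \((\sum_ia_i)^q\le q\sum_ia_i(\sum_{j\ge i}a_j)^{q-1}\) for nonnegative numbers shows that \(G_{B_0}^q\le q\sum_Ax_AG_A^{q-1}\) almost everywhere. As \(q-1\le1\), Jensen's inequality gives
\[
 \int G_{B_0}^q\le C\sum_Ax_A^q\abs A\le C\sum_Az_A^q.\qedhere
\]
\end{proof}

\section{Trimming property}\label{secTrimming}

We can now prove the covering theorem. It holds for every complete manifold.

\begin{theorem}\label{thmCovering}
Let \(w\) be an admissible weight, \(u\in W^{1,p}(Q_2^p;N)\) and \(\delta>0\). There exist a compact set \(K\subset N\) and an at most countable family \(\cF\) of nonoverlapping boxes in \(Q_2^p\) such that
\begin{enumerate}
\item[\((i)\)] \(u(x)\in K\) for almost every \(x\in Q^p\) outside these boxes;
\item[\((ii)\)] for every \(B\in\cF\), the trace of \(u\) belongs to \(W^{1,p}(\partial B;N)\) and has its values in \(K\);
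\item[\((iii)\)] with \(e(B)=r_B\int_{\partial B}(1+\abs{Du}^p)\), we have
\[
 \sum_{B\in\cF}\frac{e(B)^{(p-1)/p}}{\min_{u(\partial B)}w}\le\delta.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let \(\varrho=1+\abs{Du}^p\). Fix smooth maps \(u_i:Q_2^p\to\R^\nu\) with \(\sum_i\norm{u_i-u}_{W^{1,p}}<\infty\). On almost every coordinate hyperplane, \(\varrho\) is summable, \(u\) has its values in \(N\), and \((u_i,Du_i)\) converges to \((u,Du)\) in \(L^p\). We only use such hyperplanes. The convergence of \(u_i\) on them is uniform, so the trace of \(u\) on the boundary of any of our boxes belongs to \(W^{1,p}(\partial B;N)\).

We cover \(Q^p\) by finitely many nonoverlapping boxes in \(Q_2^p\), on each of which the energy of \(u\) is less than a number \(\varepsilon_0\) to be chosen. It suffices to treat one of them, say \(B_0\). Let \(\cT\) be the tree of Section~\ref{secSubdivision}.

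\emph{We first attach to each box a point of \(N\) and a level.}
Let \(d_B=r_B^{1-p}\int_B\abs{Du}\), so that \(d_B\le C\norm{Du}_{L^p(B)}\le C\varepsilon_0^{1/p}\). Integrating \(\abs{Du}\) along segments, as in the proof of the Poincar\'e inequality, we find \(y_B\in N\) such that \(\fint_B\dist(u,y_B)\le Cd_B\). Consequently,
\begin{equation}\label{eqCenters}
 \dist(y_B,y_A)\le Cd_A\quad\text{for every }B\in\cC^1(A).
\end{equation}
By the trace inequality for the function \(\dist(u,y_B)\) and by \eqref{eqMorrey},
\begin{equation}\label{eqBoundary}
 \dist(y,y_B)\le C\bigl(d_B+e(B)^{1/p}\bigr)\quad\text{for every }y\in u(\partial B).
\end{equation}
By Lebesgue's differentiation theorem, for almost every \(x\), the point \(y_B\) tends to \(u(x)\) as \(B\) shrinks to \(x\).

Fix \(a\in N\), and let \(\tau(y)\) be the infimum of \(\int_\gamma w\) over the curves joining \(a\) to \(y\). Since \(w\) is admissible, the corresponding length metric is complete, and the sublevel sets of \(\tau\) are compact by the Hopf--Rinow theorem. Write \(\tau_B=\tau(y_B)\) and \(w_B=w(y_B)\). Since \(\log w\) is Lipschitz, by \eqref{eqCenters} we can choose \(\varepsilon_0\), depending only on \(p\) and \(w\), so that \(d_A\le1\) and
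\begin{equation}\label{eqSteps}
 w_B\le\theta w_A,\qquad\abs{\tau_B-\tau_A}\le Cw_Ad_A\quad\text{for every }B\in\cC^1(A).
\end{equation}
We define the \emph{price} of a box as \(c_B=e(B)^{1/q}/w_B>0\). Let \(\cT_j\) be the set of boxes of the first \(j\) generations.

\emph{We now cover the boxes of high level, at all levels simultaneously.}

\begin{claim}
For every \(j\) and \(T\ge0\), there is a family \(\cF_j(T)\subset\cT_j\) of nonoverlapping boxes such that every \(B\in\cT_j\) with \(\tau_B>T\) is contained in a member of \(\cF_j(T)\), and
\[
 \sup_j\int_0^\infty\sum_{A\in\cF_j(T)}c_A\dif T<\infty.
\]
\end{claim}

\begin{proof}[Proof of the claim]
We go through the boxes of \(\cT_j\) in nonincreasing order of \(\tau_B\), and give each of them a mass \(a_B\ge0\). We take \(a_B\) as large as possible under the constraint that, for every \(A\in\cT_j\), the masses given so far to the boxes contained in \(A\), including \(A\) itself, add up to at most \(c_A\). A box \(A\) is \emph{saturated} once equality holds. After \(B\) has been treated, it is contained in a saturated box.

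Let \(\cF_j(T)\) be the family of maximal saturated boxes at the moment when exactly the boxes with \(\tau_B>T\) have been treated. It has the required covering property, and its total price is at most \(\sum_{\tau_B>T}a_B\). The integral in the claim is thus bounded by \(\sum_Ba_B\tau_B\).

Let \(\sigma_A=\sum_{B\subset A}a_B\) at the end of the process, and let \(z_A=w_A\sigma_A\), with \(z_A=0\) for \(A\notin\cT_j\). Then \(z_A^q\le e(A)\), and \eqref{eqFlow} follows from \eqref{eqSteps}. Summing by parts along the tree and using \eqref{eqSteps} again, we obtain
\[
 \sum_Ba_B\tau_B=\sigma_{B_0}\tau_{B_0}+\sum_A\sum_{B\in\cC^1(A)}\sigma_B(\tau_B-\tau_A)
 \le c_{B_0}\tau_{B_0}+C\sum_Az_Ad_A.
\]
By Lemma~\ref{lemWolff} with \(g=\abs{Du}\) and by Proposition~\ref{propPacking}, the last sum is bounded independently of \(j\).
\end{proof}

\emph{It remains to choose the level.}
Let \(0<\delta'<1\). By Fatou's lemma, there is \(T\ge\tau_{B_0}\) such that the total price of \(\cF_j(T)\) is less than \(\delta'\) for infinitely many \(j\). By a diagonal argument, along a subsequence of these indices each box either eventually belongs to \(\cF_j(T)\) or eventually does not. Let \(\cF\) be the family of boxes of the first kind. They do not overlap, and \(\sum_{B\in\cF}c_B\le\delta'\). Since a box has finitely many ancestors, every \(B\in\cT\) with \(\tau_B>T\) is contained in a member of \(\cF\). It follows that \(\tau(u(x))\le T\) for almost every \(x\in B_0\) outside the boxes of \(\cF\).

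If \(B\in\cF\) is not the root, then its parent is not contained in any member of \(\cF\), and so has level at most \(T\). By \eqref{eqSteps}, \(\tau_B\le T+C\) for every \(B\in\cF\). Moreover \(e(B)\le1\), because \(c_B\le1\) and \(w\le1\). By \eqref{eqBoundary}, the sets \(u(\partial B)\) stay at a bounded distance from the points \(y_B\). They are thus contained in a common compact set, and on \(u(\partial B)\) the weight \(w\) is comparable to \(w_B\), with a constant that depends only on \(p\) and \(w\). We conclude by taking \(\delta'\) small.
\end{proof}

It was shown in \cite[Lemma~6.4]{BPVS} that the trimming property tolerates an error of order \(\norm{Df}^p\). Theorem~\ref{thmCovering} allows a much larger one.

\begin{proposition}\label{propTrimming}
The manifold \(N\) has the trimming property of dimension \(p\) if and only if there exist an admissible weight \(w\) and \(C>0\) such that
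\begin{equation}\label{eqWeakTrimming}
 \Fill(f)\le C\int_{Q^p}\abs{Du}^p+\frac{\norm{Df}^{p-1}}{w(y)}
\end{equation}
whenever \(u\in W^{1,p}(Q^p;N)\) has a sphere \(f\) as its trace, \(y\in f(\partial Q^p)\) and \(\norm{Df}^{p-1}\le w(y)\).
\end{proposition}

\begin{proof}
The trimming property implies \eqref{eqWeakTrimming} even without the last term, by \cite[Proposition~6.1]{BPVS}.

Conversely, let \(u\in W^{1,p}(Q^p;N)\). We extend it by reflection to \(Q_2^p\), and apply Theorem~\ref{thmCovering} with a small \(\delta\). For \(B\in\cF\), an affine change of variables turns \(u|_{\partial B}\) into a sphere \(f_B\) with \(\norm{Df_B}^p\le Ce(B)\). By \((iii)\), this sphere satisfies the smallness assumption in \eqref{eqWeakTrimming}. Hence, there is a bounded map \(v_B\in W^{1,p}(B;N)\) with the same trace as \(u\) such that
\[
 \int_B\abs{Dv_B}^p\le C\int_B\abs{Du}^p+C\,\frac{e(B)^{(p-1)/p}}{\min_{u(\partial B)}w}.
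\]
For all but finitely many boxes we have \(\norm{Df_B}\le\min\{1,\varepsilon_K\}\). For these we take \(v_B\) from Lemma~\ref{lemLocal}. The same estimate then holds, and the maps \(v_B\) are uniformly bounded.

Let \(u_\delta\) be equal to \(v_B\) on each \(B\in\cF\) and to \(u\) elsewhere. This map is bounded on \(Q^p\). The difference \(u_\delta-u\) is the sum of the functions \(v_B-u\in W_0^{1,p}(B;\R^\nu)\), which have nonoverlapping supports, and
\[
 \sum_{B\in\cF}\int_B\abs{Dv_B-Du}^p\le C\int_{\bigcup\cF}\abs{Du}^p+C\delta.
\]
The series therefore converges in \(W_0^{1,p}(Q_2^p;\R^\nu)\). Since \(\abs B\le Ce(B)\), the measure of \(\bigcup\cF\) tends to zero with \(\delta\). Thus \(u_\delta\to u\) in \(W^{1,p}\), and bounded maps are dense in \(W^{1,p}(Q^p;N)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Inequality \eqref{eqFilling} implies \eqref{eqWeakTrimming}, which gives the trimming property. The density for \(m\ge p\) then follows from \cite[Theorem~2]{BPVS}. For \(m<p\), every Sobolev map is bounded.
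\end{proof}

\section{Lack of strong density}\label{secLack}

A sphere that escapes to infinity can be an obstruction even if it is contractible in \(N\). It is enough that it be essential outside some compact set.

\begin{proposition}\label{propObstruction}
Let \(u\in W^{1,p}(Q^p;N)\) be continuous outside the origin and tend to infinity there. Assume that there is a compact set \(K\subset N\) such that, for every small \(r>0\), the map \(u|_{\partial Q_r^p}\) is not null-homotopic in \(N\setminus K\). Then \(N\) does not have the trimming property of dimension \(p\).
\end{proposition}

\begin{proof}
We first show that there is \(\delta>0\) with the following property. If \(v\in C^\infty(\overline{Q^p};N)\) satisfies
\[
 \int_{Q^p}\abs{Dv}^p+\int_{\partial Q^p}\abs{Dv}^p\le\delta
 \quad\text{and}\quad
 \dist(v(\partial Q^p),K)\ge1,
\]
then \(v|_{\partial Q^p}\) is null-homotopic in \(N\setminus K\).

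Construct the tree \(\cT\) with root \(\overline{Q^p}\) and \(\varrho=\delta+\abs{Dv}^p\). For each \(A\in\cT\), the boundaries of the children of \(A\) form a connected set containing \(\partial A\). By \eqref{eqEachBox} and \eqref{eqMorrey}, its image under \(v\) has diameter at most \(C\delta^{1/p}\). Consider the maximal boxes \(B\) such that \(\dist(v(\partial B),K)<1\). The root is not among them. By uniform continuity of \(v\), finitely many of them cover \(v^{-1}(K)\). For such a box, comparison with its parent shows that \(v(\partial B)\) lies in a ball of radius \(C\delta^{1/p}\) whose center is at distance between \(1/2\) and \(1\) from \(K\). If \(\delta\) is small, depending on \(K\), this ball is contractible and disjoint from \(K\). Redefining \(v\) inside these boxes, we obtain a continuous extension of \(v|_{\partial Q^p}\) that avoids \(K\).

Assume now that \(N\) has the trimming property, and take smooth maps \(u_i\) converging to \(u\) in \(W^{1,p}\). By Fubini's theorem, there are arbitrarily small \(r>0\) such that
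\[
 \int_{Q_r^p}\abs{Du}^p+r\int_{\partial Q_r^p}\abs{Du}^p<\delta
\]
and such that, along a subsequence, \((u_i,Du_i)\) converges to \((u,Du)\) in \(L^p(\partial Q_r^p)\). Then \(u_i\to u\) uniformly on \(\partial Q_r^p\). For \(r\) small and \(i\) large, the first part of the proof applies to \(v(x)=u_i(rx)\). It follows that \(u|_{\partial Q_r^p}\) is null-homotopic in \(N\setminus K\), a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{thmWarped}--\ref{thmSurface}}\label{secProofs}

In this section \(f\) is a nonconstant sphere, \(\varepsilon=\norm{Df}\), and \(y\in f(\partial Q^p)\). The weights contain a small factor \(c>0\), on which the constants \(C\) do not depend.

\subsection{Warped ends}

\begin{proof}[Proof of Theorem~\ref{thmWarped}]
The implication \((ii)\Rightarrow(i)\) is Theorem~\ref{thmMain}.

\((i)\Rightarrow(iii)\). Suppose that a Lipschitz map \(\alpha:\partial Q^p\to F\) is not null-homotopic, and that \(\gamma\) is a divergent unit-speed curve in \(U\) with \(\int_\gamma h^{p-1}<\infty\). We apply Lemma~\ref{lemHomotopy}~\((ii)\) to \(H(t,x)=(\gamma(t),\alpha(x))\), with \(V=C\) and \(\eta=Ch\circ\gamma\). The resulting map satisfies the assumptions of Proposition~\ref{propObstruction}, since \(U\times F\) projects onto \(F\).

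\((iii)\Rightarrow(ii)\). Let \(\omega=\min\{h,1\}^{p-1}\). Since \(\log\omega\) is Lipschitz, there is \(c_0>0\) such that \(\int_\gamma\omega\ge c_0\,\omega(\xi)\) for every divergent curve \(\gamma\) in \(M\) and every point \(\xi\) of \(\gamma\). We can thus fix \(d_0>0\) so that every divergent curve with \(\int_\gamma\omega\le2d_0\) avoids \(K_0\) and stays in \(\{h<1\}\). For \(\xi\in M\), let
\[
 d(\xi)=\min\Bigl\{d_0,\ \inf_\gamma\int_\gamma\omega\Bigr\},
\]
where the infimum ranges over the divergent curves that start at \(\xi\). Then \(\abs{\nabla d}\le\omega\le Cd\). Hence \(\omega/d\) is bounded and has a Lipschitz logarithm. Its integral along a divergent curve \(\gamma\) is infinite. This is clear if \(\int_\gamma\omega=\infty\). Otherwise \(d\) tends to zero along \(\gamma\), and \(\omega/d\ge\abs{\nabla\log d}\). We therefore have an admissible weight \(w\) on \(N\) that equals \(c\,\omega/d\) outside a compact set.

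Let \(y\) be far from this compact set, let \(\xi\in U\) be its projection, and assume that \(\varepsilon^{p-1}\le w(y)\). Write \(f=(\beta,\alpha)\). For \(c\) small, \(\beta\) has its values in a uniform chart around \(\xi\), on which \(h\) is comparable to \(h(\xi)\). In particular \(\norm{D\alpha}\le C\varepsilon/h(\xi)\), with respect to \(g_F\). Contracting \(\beta\) in this chart, we deform \(f\) into \((\xi,\alpha)\) at a cost of at most \(C\varepsilon^p\).

If \(d(\xi)=d_0\), then \(\norm{D\alpha}^{p-1}\le Cc\). For \(c\) small, Lemma~\ref{lemLocal} in \(F\) gives a filling of \((\xi,\alpha)\) with energy at most \(Ch(\xi)^p\norm{D\alpha}^p\le C\varepsilon^p\).

If \(d(\xi)<d_0\), there is a divergent unit-speed curve \(\gamma\) starting at \(\xi\), contained in \(U\cap\{h<1\}\), with \(\int_\gamma h^{p-1}\le2d(\xi)\). By \((iii)\), the group \(\pi_{p-1}(F)\) is then trivial, so \(\alpha\) has a filling in \(F\) with some finite energy \(\mathcal E\). Carrying the sphere along \(\gamma\) up to time \(t\), we get from Lemma~\ref{lemHomotopy}
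\[
 \Fill(\xi,\alpha)\le C\norm{D\alpha}^{p-1}\int_\gamma h^{p-1}+Ch(\gamma(t))^p\,\mathcal E.
\]
The last term is arbitrarily small for suitable \(t\), because \(h^{p-1}\) is summable along \(\gamma\). The first one is at most \(C\varepsilon^{p-1}d(\xi)/\omega(\xi)\).

In both cases, \(\Fill(f)\le C\varepsilon^{p-1}/w(y)\).
\end{proof}

Corollary~\ref{corHorn} is the case \(M=\R\), \(U=(1,\infty)\), \(F=\Sphere^{n-1}\) and \(h(t)=(1+t^2)^{-\beta/2}\). The proof also shows that \eqref{eqFilling} always holds with \(c\,\omega\) in place of \(w\). The divergence condition in Definition~\ref{defFilling} thus cannot be omitted.

\subsection{Upper bounds on the curvature}

\begin{proof}[Proof of Theorem~\ref{thmCurvature}]
Let \(R=1+\dist(y,a)\) and \(w(y)=c/R\). Set \(\rho=c_1R^{-1/(p-1)}\), where \(c_1>0\) is so small that the curvature on the ball of radius \(\rho\) around \(y\) is at most \((\pi/2\rho)^2\). If \(p=2\), we also require \(\rho\) to be less than the injectivity radius at \(y\). The map \(\exp_y\) is a local diffeomorphism on the ball of radius \(\rho\) in \(T_yN\). If \(\varepsilon^{p-1}\le w(y)\), then \(\varepsilon/\rho\) is as small as we wish for \(c\) small.

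We claim that \(f=\exp_y\circ\tilde f\) for some continuous map \(\tilde f\) with \(\abs{\tilde f}\le C\varepsilon\le\rho/2\). For \(p=2\), this follows from \eqref{eqMorrey}. For \(p\ge3\), we write \(\partial Q^p\) as a union of two closed halves, each uniformly bi-Lipschitz to a ball \(D\subset\R^{p-1}\), whose intersection is connected and contains a point \(x_0\) with \(f(x_0)=y\). Suppose that \(f\) has a lift \(\tilde f\) on \(D_s=x_0+s(D-x_0)\), with \(\tilde f(x_0)=0\) and \(\abs{\tilde f}<\rho\). By the Gauss lemma, the gradient of \(\abs{\tilde f}\) is bounded by \(\abs{Df}\). The Morrey--Sobolev inequality then gives \(\abs{\tilde f}\le C\varepsilon\le\rho/2\), with \(C\) independent of \(s\). The set of \(s\in[0,1]\) for which such a lift exists is therefore open and closed, and \(f\) lifts on each half. The two lifts agree on the intersection, since it is connected. This proves the claim.

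Let \(H(\lambda,x)=\exp_y((1-\lambda)\tilde f(x))\). By Rauch's comparison theorem, a Jacobi field vanishing at \(y\) has nondecreasing norm along geodesics of length at most \(\rho\). Hence \(\abs{DH_\lambda}\le\abs{Df}\), while \(\abs{\partial_\lambda H}\le C\varepsilon\). Lemma~\ref{lemHomotopy} yields \(\Fill(f)\le C\varepsilon^p\).
\end{proof}

\subsection{The special linear group}

\begin{proof}[Proof of Theorem~\ref{thmSL}]
An integer \(j\ge1\) satisfies \(j\le k\) if and only if \(a_j(p-1)>1\), where \(a_j=(n-j)/j\).

\((ii)\) Let \(\alpha:\partial Q^p\to\SO(k)\) be a smooth map that is not null-homotopic in \(\SO(n)\), and thus not in \(\SL(n,\R)\). The homotopy \(\diag(\lambda I_{n-k},\lambda^{-a_k}\alpha)\), \(\lambda\ge1\), has finite cost. By Lemma~\ref{lemHomotopy}~\((ii)\), the map \(\diag(I_{n-k},\alpha)\) has a Sobolev extension, whereas it has no continuous one.

\((i)\) Let \(R=\abs y\ge1\) and \(w(y)=c/R\), and assume that \(\varepsilon^{p-1}\le c/R\). Multiplications by rotations are isometries, so we may assume that \(y=\diag(\sigma_1,\dots,\sigma_n)\) with \(\sigma_1\ge\dots\ge\sigma_n>0\). By \eqref{eqMorrey}, \(\abs{f-y}\le C_0\varepsilon\). Let \(j\) be the number of indices \(i\) with \(\sigma_i<4C_0\varepsilon\), or \(j=1\) if there is none. Since \(\sigma_1\ge1\), we have \(j\le n-1\) for \(c\) small. Set \(\sigma=\sigma_{n-j}\ge4C_0\varepsilon\) and \(P_1=\diag(\sigma_1,\dots,\sigma_{n-j})\).

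\emph{We first straighten the large block.} Write
\[
 f=\begin{pmatrix}P&Y\\Z&S+ZP^{-1}Y\end{pmatrix},
\]
where \(P\) has size \(n-j\), so that \(\det P\,\det S=1\). For \(s\in[0,1]\), let \(H_s\) be given by the same formula with
\[
 P_s=(1-s)P+sP_1,\quad Y_s=(1-s)Y,\quad Z_s=(1-s)Z,\quad S_s=\Bigl(\frac{\det P}{\det P_s}\Bigr)^{1/j}S.
\]
Then \(\det H_s=1\). The ratio \(\det P/\det P_s\) is bounded from above and below, and
\[
 \abs{P_s^{-1}}\le C/\sigma,\qquad\abs{P-P_1}+\abs Y+\abs Z\le C\varepsilon\le C\sigma,\qquad\abs S\le C\sigma.
\]
It follows that \(\abs{DH_s}\le C\abs{Df}\) and \(\abs{\partial_sH}\le C\varepsilon\). We have thus deformed \(f\), at a cost of at most \(C\varepsilon^p\), into \(\diag(P_1,S_1)\), where \(\det S_1=1/\det P_1\). If \(j=1\), this map is constant and we are done.

Assume that \(j\ge2\). Then \(\abs{S_1}\le C\varepsilon\), and so
\[
 R^{-a_j}\le(\det S_1)^{1/j}\le C\varepsilon\le C(c/R)^{1/(p-1)}.
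\]
For \(c\) small this forces \(a_j(p-1)>1\), that is, \(j\le k\).

\emph{We next push the sphere towards infinity.} For \(1\le\lambda\le\Lambda\), the homotopy \(\diag(\lambda P_1,\lambda^{-a_j}S_1)\) satisfies the assumptions of Lemma~\ref{lemHomotopy} with \(V=CR\) and \(\eta=C\lambda^{-a_j}\varepsilon\). Its cost is at most \(CR\varepsilon^{p-1}\), independently of \(\Lambda\). It remains to show that
\begin{equation}\label{eqFarFilling}
 \lim_{\Lambda\to\infty}\Fill\bigl(\diag(\Lambda P_1,\Lambda^{-a_j}S_1)\bigr)=0.
\end{equation}

\emph{Finally, we fill the sphere far away.} The constants may now depend on \(f\). Let \(\ell\) decrease from \(\Lambda\) to \(\ell_0=\Lambda^{-1/(n-1)}\), and consider the spheres
\[
 \diag\bigl(\Lambda\sigma_1,\ell\sigma_2,\dots,\ell\sigma_{n-j},\zeta(\ell)S_1\bigr),
 \quad\text{where }\zeta(\ell)=(\Lambda\ell^{n-j-1})^{-1/j}.
\]
They have determinant one, and \(\zeta(\Lambda)=\Lambda^{-a_j}\), \(\zeta(\ell_0)=\ell_0\). Since \(\abs{\zeta'}\le C\zeta/\ell\le C\), the speed of this homotopy is bounded. As \(\ell\zeta^{p-1}\) is monotone in \(\ell\), the cost is at most
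\[
 C\int_{\ell_0}^\Lambda\zeta^{p-1}\dif\ell\le C\log\Lambda\,\max\{\Lambda^{1-a_j(p-1)},\ell_0^p\},
\]
which tends to zero. The final sphere is \(\diag(\Lambda\sigma_1,\ell_0\Theta)\), where \(\Theta=\diag(\sigma_2,\dots,\sigma_{n-j},S_1)\) does not depend on \(\Lambda\). The map \(\Theta\) has its values in the matrices of size \(n-1\) with determinant \(1/\sigma_1\). This manifold is homotopy equivalent to \(\SO(n-1)\), and the class of \(\Theta\) comes from \(\SO(j)\subset\SO(k)\). By assumption, \(\Theta\) is null-homotopic. The final sphere thus has a filling with energy at most \(C\ell_0^p\), and \eqref{eqFarFilling} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corSL}]
If \(n\le3\), then either \(k\le1\), or \(k=2\) and \(p\ge4\). In both cases \(\pi_{p-1}(\SO(k))\) is trivial. If \(p=2\), then \(k\le1\) for \(n\le4\). For \(n\ge5\) we have \(k\ge2\), and \(\pi_1(\SO(k))\) maps onto \(\pi_1(\SO(n))\ne\{0\}\).

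If \(p\ge3\) and \(n\ge p+2\), then \(k\ge p\), so \(\pi_{p-1}(\SO(k))\) maps onto \(\pi_{p-1}(\SO(n))\). Both \(\pi_{p-1}(\SO(n))\) and \(\pi_{p-1}(\SO(n-1))\) are in the stable range. By Bott's theorem \cite{Bott}, they vanish exactly when \(p-1\equiv2,4,5\) or \(6\pmod 8\).
\end{proof}

\subsection{Surfaces}

Here \(p=2\), and we replace the square by the unit disc \(D\), which only affects the constants. The next lemma is a variant of Morrey's lemma on \(\varepsilon\)-conformal maps \cite{Morrey} in which the parametrization of the boundary is kept. Areas of maps are counted with multiplicity.

\begin{lemma}\label{lemMorrey}
If \(f:\partial D\to N\) is smooth and \(v:\overline D\to N\) is a Lipschitz extension of \(f\), then \(\Fill(f)\le C(\area(v)+\norm{Df}^2)\).
\end{lemma}

\begin{proof}
We may assume that \(v(x)=f(x/\abs x)\) on the annulus \(\{\abs x\ge1/2\}\). Given \(\delta>0\), consider the measurable metric \(\hat g\) equal to \((\abs{Dv}^2+\delta)\abs{\mathrm dx}^2\) on this annulus and to \(v^*g_N+\delta\abs{\mathrm dx}^2\) elsewhere. For \(\delta\) small, its area is at most \(\area(v)+C\norm{Df}^2\). By the measurable Riemann mapping theorem \cite{AB}, there is a quasiconformal homeomorphism \(\varphi\) of \(\overline D\), with \(\varphi(0)=0\), that is conformal from \(\hat g\) to the Euclidean metric. The energy of \(v\circ\varphi^{-1}\) is at most twice the area of \(\hat g\).

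On the annulus, \(\varphi\) is holomorphic. The function \(-\log\abs\varphi\) is positive and harmonic there, vanishes on \(\partial D\), and has flux \(2\pi\) through \(\partial D\). By the boundary Harnack inequality, \(\abs{\varphi'}\) lies between two positive absolute constants on \(\partial D\). Interpolating linearly between the angular lifts of \(\varphi^{-1}\) and of the identity, we join \(f\circ\varphi^{-1}\) to \(f\) by an annulus of energy at most \(C\norm{Df}^2\).
\end{proof}

Every compact subset of a noncompact orientable surface lies in the interior of a \emph{canonical} subsurface. This is a compact connected smooth subsurface whose complementary components are unbounded and have connected boundaries \cite[Chapter~II]{AS}.

\begin{proof}[Proof of Theorem~\ref{thmSurface}]
We may assume that \(N\) is noncompact.

Suppose first that \(N\) contains an unbounded domain with compact boundary, genus zero and finite area. After shrinking it, we may assume that its boundary is one smooth circle. By Koebe's theorem it embeds conformally into the sphere \cite[Chapter~III]{AS}. Shrinking it again, we obtain an unbounded domain \(E\) and a conformal diffeomorphism \(u:\overline D\setminus Z\to\overline E\), where \(Z\subset D\) is compact. The energy of \(u\) is twice the area of \(E\). The function \(\dist(u,y)\) has finite energy and tends to infinity at \(Z\), so \(Z\) has zero capacity and \(u\in W^{1,2}(D;N)\).

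Let \(\omega\) be a \(2\)-form with compact support in \(E\) and \(\int_Du^*\omega=1\). Suppose that smooth maps \(u_i\) converge to \(u\) in \(W^{1,2}\). Along a subsequence, they converge uniformly on the boundary of a concentric disc \(D'\) close to \(D\). For \(i\) large, the support of \(\omega\) then lies in an unbounded component of \(N\setminus u_i(\partial D')\). The degree of \(u_i|_{D'}\) vanishes on this component, because \(u_i\) is bounded. Hence \(\int_{D'}u_i^*\omega=0\), which contradicts the strong convergence. The trimming property thus fails.

Suppose now that there is no such domain. By Proposition~\ref{propTrimming} with a small constant weight, it is enough to prove that
\[
 \Fill(f)\le C(\mathcal E+\norm{Df}^2),\quad\text{where }\mathcal E=\int_D\abs{Du}^2,
\]
for every \(u\in W^{1,2}(D;N)\) whose trace \(f\) is a sphere. Inserting annuli of energy at most \(C\norm{Df}^2\), we may assume that \(f\) is smooth and that \(u(x)=f(x/\abs x)\) near \(\partial D\).

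Let \(K\) be a canonical subsurface containing \(f(\partial D)\) in its interior. Each component \(E\) of \(N\setminus K\) has infinite area or positive genus. We can thus find a larger canonical subsurface \(K'\) such that each \(E\cap K'\) has area greater than \(\mathcal E\) or has positive genus. Take a still larger one, \(K''\), containing \(K'\) in its interior, and close it up with discs to form a closed orientable surface \(\hat N\). There is a Lipschitz map \(\Psi:N\to\hat N\) that is the identity on \(K''\) and sends \(N\setminus K''\) into the added discs.

By the regularization of Schoen and Uhlenbeck \cite{SU}, the map \(\Psi\circ u\) is a strong limit of smooth maps into \(\hat N\) with boundary value \(f\). Since the area of \(u\) is at most \(\mathcal E/2\), one of these maps, \(v\), has area at most \(\mathcal E\) over \(K'\). Moving \(\partial K\) slightly, we may assume that \(v\) is transverse to it.

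Let \(\hat E\) be the closure of a component of \(\hat N\setminus K\), and let \(G\) be a component of \(v^{-1}(\hat E)\). Then \(G\) is a compact planar surface, and \(v(\partial G)\subset\partial\hat E\). We claim that \(v:G\to\hat E\) has degree zero. If \(\hat E\cap K'\) has area greater than \(\mathcal E\), this follows from the area bound on \(v\). If it has positive genus, there are closed \(1\)-forms \(\alpha_1,\alpha_2\) with compact support in the interior of \(\hat E\) and \(\int\alpha_1\wedge\alpha_2=1\). The degree is then \(\int_Gv^*\alpha_1\wedge v^*\alpha_2\), which vanishes since the intersection form of a planar surface is zero.

The map \(v|_{\partial G}\) into the circle \(\partial\hat E\) thus has total degree zero, and so it extends smoothly to a map \(G\to\partial\hat E\), whose area is zero. Replacing \(v\) by this extension on every such \(G\), we obtain a Lipschitz extension of \(f\) with values in \(K\) and area at most \(\mathcal E\). We conclude with Lemma~\ref{lemMorrey}.
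\end{proof}

\begin{remark}\label{remNecessary}
The linear filling inequality is not necessary for the trimming property. Consider a cylinder of revolution made of a two-sided sequence of bulbs of unit size, in which the \(j\)th neck has length \(2^{-\abs j}\). Both ends have infinite area, so Theorem~\ref{thmSurface} gives the trimming property of dimension \(2\). The necks are not contractible, so \eqref{eqFilling} forces \(w\le C2^{-\abs j}\) on the \(j\)th neck. Since \(\log w\) is Lipschitz, \(w\) would be summable along a meridian.
\end{remark}

\end{document}
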